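\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[The steady Prandtl equations with buoyancy]{On the solvability of the steady\\ Prandtl equations with buoyancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the steady boundary layer equations over a heated or cooled horizontal plate. Their numerical integration is known to break down when the plate is cooled, and no analogue of Oleinik's existence theorem was available. We show that solvability is governed by the Richardson number $J$ of the inflow at the wall. If $J>1/4$, then for a generic smooth outer flow, even one that is compatible with the inflow to all orders, there is no classical solution on any interval. If $J<1/4$ and the inflow is not critical for long internal waves, compatible data generate a unique local solution. Both results concern the nonlinear system, at any Prandtl number, without smallness or monotonicity assumptions.
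\end{abstract}

\maketitle

\section{Introduction}

This article deals with the steady boundary layer equations under gravity:
\begin{equation}\label{PB}
\left\{
\begin{aligned}
&u\pa_x u+v\pa_y u+\pa_x p-\pa_y^2u=0, && y>0,\\
&u\pa_x\theta+v\pa_y\theta-\kappa\,\pa_y^2\theta=0, && y>0,\\
&\pa_y p=\theta,\qquad \pa_x u+\pa_y v=0, && y>0,\\
&u=v=0,\qquad \theta=\theta_w(x), && y=0,\\
&(u,\theta,p)\to(U(x),0,P(x)), && y\to+\infty .
\end{aligned}
\right.
\end{equation}
They are the standard model for mixed convection above a horizontal plate \cite{Sch}. Here $(u,v)$ is the velocity, $\theta$ is the buoyancy (a scaled excess temperature), and $\kappa>0$ is the inverse Prandtl number. The pressure $p$ is hydrostatic, so it is not constant across the layer. The wall value $\theta_w$ and the outer pressure $P$ are given in $C^\infty([0,1])$, with $P(0)<0$, and the outer velocity $U>0$ is defined near $x=0$ by Bernoulli's law $P=-U^2/2$. We consider \emph{the boundary value problem (BVP)}, in which $x$ plays the role of time:
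\begin{equation}\label{BVP}
(x,y)\in[0,X]\times\RR_+,\qquad (u,\theta)|_{x=0}=(u_0,\theta_0).
\end{equation}
The inflow is always assumed smooth and attached:
\begin{equation}\label{H}
u_0(0)=0,\qquad u_0'(0)>0,\qquad u_0(y)>0\ \text{ for } y>0,
\end{equation}
and $u_0-U(0)$, $\theta_0$ and all their derivatives are $O(e^{-ay})$ for some $a>0$.

For $\theta=0$, system \eqref{PB} is the steady Prandtl equation. By Oleinik's theorem \cite{Ole}, conditions \eqref{H} and a compatibility condition at the corner give a unique local solution for every smooth outer flow; see \cite{GI} for higher regularity. The instability that makes the unsteady Prandtl equation ill-posed \cite{GD,GN} requires oscillations in time, and is absent from the steady problem.

With buoyancy the situation is much less clear. The evidence is of two kinds:
\begin{itemize}
\item \emph{computations}: Schneider and Wasel \cite{SW} found that marching in $x$ above a cooled plate breaks down before the wall shear vanishes. Lagr\'ee \cite{Lag} removed the breakdown by coupling the layer to the outer flow, that is, by changing the model.
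\item \emph{formal and numerical spectral analysis}: Steinr\"uck \cite{Ste} observed that the spatial growth rates of the linearized equations are not uniformly bounded along a cooled plate, and that the expansion at the leading edge is not unique. Denier, Duck and Li \cite{DDL} found growing modes of arbitrarily short scale around cooled similarity solutions. They related these modes to the failure of marching schemes, and proposed to add downstream conditions.
\end{itemize}
The rigorous works that we know concern either similarity solutions or time-dependent problems, see for instance \cite{WZ,BCE}. To our knowledge, neither existence nor non-existence has been proved for the BVP \eqref{PB}--\eqref{BVP} with general data. \emph{Our purpose is to determine when an attached buoyant layer can be continued downstream.}

\medskip
The answer involves the Richardson number at the wall,
$$J:=\frac{\theta_0'(0)}{u_0'(0)^2},$$
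which is positive when the wall cools the fluid. To state it, we need the following notions.

\begin{definition}[Classical solutions and compatible data]
A classical solution on $[0,X]$ is a pair $u,\theta\in C^2([0,X]\times[0,\infty))$ with the following properties. The functions $u-U$, $\theta$ and their derivatives of order at most two are $O(e^{-ay})$ for some $a>0$, and \eqref{PB}--\eqref{BVP} holds with
$$v=-\int_0^y\pa_xu,\qquad p=P-\int_y^\infty\theta .$$
The data $(u_0,\theta_0,\theta_w,P)$ are compatible if there is a smooth pair $(u^a,\theta^a)$, with such decay for all derivatives, that satisfies the boundary and inflow conditions, and satisfies the equations up to remainders vanishing to infinite order at $x=0$.
\end{definition}

Let $\mathcal F$ be the Fr\'echet space of functions in $C^\infty([0,1])$ that vanish to infinite order at $0$. Adding an element of $\mathcal F$ to $P$ does not affect compatibility. Our first result shows that Oleinik's theorem does not extend to \eqref{PB}.

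\begin{theorem}[Non-existence for $J>1/4$]\label{theo1}
Let $\kappa>0$, and let $(u_0,\theta_0,\theta_w,P_0)$ be any data with $J>1/4$. Call $g\in\mathcal F$ solvable if the BVP with outer pressure $P_0+g$ has a classical solution on $[0,X]$ for some $X>0$. Then:

\smallskip\noindent
i) The solvable functions form a meagre subset of $\mathcal F$.

\smallskip\noindent
ii) The function $\eps\exp(-x^{-1/10})$ is solvable for at most one value of $\eps\in\RR$.
\end{theorem}

Compatible data exist for every value of $J$ (Proposition \ref{compat}), so the obstruction is not a lack of compatibility. By ii), if the BVP happens to have a solution, then an explicit, arbitrarily small and infinitely flat change of the outer flow destroys it.

Below the threshold we must exclude a resonance. We call the inflow \emph{critical} if it carries a stationary long wave, that is, if the Taylor--Goldstein problem
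\begin{equation}\label{TG}
u_0^2\psi''+(\theta_0'-u_0u_0'')\psi=0,\qquad \psi(0)=0,\qquad \psi'\in L^2(\RR_+),
\end{equation}
has a nonzero solution. For $J<1/4$ this is a single scalar condition, which fails after an arbitrarily small change of $\theta_0$ (see Section \ref{final}).

\begin{theorem}[Existence and uniqueness for $J<1/4$]\label{theo2}
Let $\kappa>0$, and let $(u_0,\theta_0,\theta_w,P)$ be compatible data. Assume that $J<1/4$ and that the inflow is not critical. Then the BVP has a classical solution on some interval $[0,X]$, and any two classical solutions coincide near $x=0$.
\end{theorem}

The value $1/4$ is therefore sharp. It is the constant of the Miles--Howard criterion \cite{Mil,How}, but with the roles reversed: here the strongly stratified side is the bad one.

Both proofs rest on the linearized equations at a large complex growth rate $\lambda$. We match an inviscid region with a viscous wall layer of thickness $|\lambda|^{-1/3}$. As a formal picture, this is Lighthill's description of upstream influence \cite{Lig}, and short-scale modes of \eqref{PB} were studied in \cite{Ste,DDL}; we claim no novelty for it. For $J>1/4$, the inviscid solutions oscillate infinitely often near the wall, and this produces an asymptotically geometric sequence of real growth rates $\lambda_n\to+\infty$. A resolvent estimate between these rates shows that the difference of two solvable pressures is almost orthogonal to $e^{-\lambda_nx}$. To pass from the failure of an estimate to non-existence we use a category argument, as Lax \cite{Lax} did for hyperbolic equations and G\'erard-Varet and Nguyen \cite{GN} did for the linearized Prandtl equation. The use of Laplace integrals for the stratified viscous layer goes back to Koppel \cite{Kop}.

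\medskip
The paper is organized as follows. Section \ref{sec1} contains the linear analysis. Theorem \ref{theo1} is proved in Section \ref{sec2}, and Theorem \ref{theo2} in Section \ref{sec3}, which ends with some comments.

\section{The linearized BVP}\label{sec1}

The scaling $(x,y,u,\theta,p)\to(a^2bx,ay,bu,b^2\theta/a,b^2p)$ preserves \eqref{PB} and $J$. We may thus assume that $U(0)=u_0'(0)=1$. Then $J=\theta_0'(0)$, and $u_0$ is comparable to $\min(y,1)$.

Let $Z=(\psi,q)^T$ collect the perturbations of the stream function and of the pressure. With primes for $y$-derivatives, $Z'$ is the perturbation of $(u,\theta)$. The principal part of the linearized equations, frozen at $x=0$, is
$$\cL Z:=\pa_x(u_0Z'-BZ)-\sD Z''',\qquad
B=\begin{pmatrix}u_0'&-1\\ \theta_0'&0\end{pmatrix},\qquad
\sD=\begin{pmatrix}1&0\\0&\kappa\end{pmatrix}.$$
The eigenvalues of $\sM:=B(0)$ are the roots of $\sigma^2-\sigma+J=0$. For $J>1/4$ they are $\frac12\pm i\mu$, where $\mu=\sqrt{J-1/4}$. We study the resolvent problem
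\begin{equation}\label{res}
\lambda(u_0Z'-BZ)-\sD Z'''=\lambda F,\qquad Z'(0)=0,\qquad \psi(0)=0,
\end{equation}
for $\lambda$ in $\Sigma=\{\Re\lambda>0,\ |\lambda|>\Lambda_0\}$, with $\Lambda_0$ large. Fix $\delta>0$ such that $|u_0'|+|\theta_0'|\le Ce^{-4\delta y}$. We write $\|\cdot\|$ for the norm of $L^2(\RR_+)$, and set
\begin{gather*}
\ell=|\lambda|^{-1/3},\qquad \rho=\ell+u_0,\qquad
\|V\|_\pm=\|e^{\pm\delta y}V_1\|+\|e^{2\delta y}V_2\|,\\
[Z]_\pm=\|Z'\|_\pm+\ell^{3/2}\|Z''\|_\pm+\ell^3\|Z'''\|_\pm .
\end{gather*}
By a solution of \eqref{res} we mean one with $[Z]_-<\infty$; the limit $q(\infty)$ then exists. In this section, the constants in $\lesssim$ depend only on $u_0,\theta_0,\kappa,\delta$. We shall prove two propositions.

\begin{proposition}\label{below}
Assume that $J<1/4$ and that the inflow is not critical. For $\lambda\in\Sigma$ and $\|F\|_+<\infty$, problem \eqref{res} has a unique solution with $q(\infty)=0$. It is holomorphic in $\lambda$ if $F$ is, and $[Z]_+\lesssim\|F/\rho\|_+$.
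\end{proposition}

\begin{proposition}\label{above}
Assume that $J>1/4$. There are $\eta_0>0$ and real numbers $\lambda_n\to+\infty$, with $\lambda_{n+1}/\lambda_n\to e^{3\pi/\mu}$, such that every solution of \eqref{res} satisfies:

\smallskip\noindent
i) If $\lambda=\lambda_n$, then $|q(\infty)|\lesssim(\log\lambda_n)^{1/2}\|F/\rho\|_-$.

\smallskip\noindent
ii) If $\Re\lambda=(1-\eta)\lambda_n$ with $0<\eta\le\eta_0$, then
$$[Z]_-\lesssim\eta^{-1}\log|\lambda|\,\big(|q(\infty)|+\|F/\rho\|_-\big).$$
\end{proposition}

\subsection{The wall layer}
In the variable $z=\lambda^{1/3}y$, the homogeneous problem \eqref{res} formally converges to
\begin{equation}\label{inner}
\sD Z'''=zZ'-\sM Z,\qquad Z'(0)=0,\qquad \psi(0)=0 .
\end{equation}
The solutions of \eqref{inner} are entire functions of $z$.

\begin{lemma}\label{wall}
Let $|\alpha|\le\pi/6$, and let $Z$ solve \eqref{inner}, with $(1+|z|)^{-N}Z\in L^2(e^{i\alpha}\RR_+)$ for some $N\ge1$.

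\smallskip\noindent
i) If $J<1/4$ and $N=1$, then $Z=0$.

\smallskip\noindent
ii) If $J>1/4$ and $q(0)=0$, then $Z=0$.

\smallskip\noindent
iii) If $J>1/4$ and $(Z-z^{\sM}\bc)/(1+|z|)\in L^2(e^{i\alpha}\RR_+)$ for some $\bc\in\CC^2$, then $\bc=q(0)\bc_*$, where $\bc_*\in\RR^2\setminus\{0\}$ depends only on $J$ and $\kappa$.
\end{lemma}

\begin{proof}
The transform $\hat Z(s)=\int_0^{e^{i\alpha}\infty}e^{-sz}Z\,dz$ is holomorphic in the half-plane $H=\{|\arg s+\alpha|<\pi/2\}$. It is $O(|s|^{-1/2}+|s|^{-N-1/2})$ in closed subsectors, and it satisfies
\begin{equation}\label{lap}
(s\hat Z)'+(\sM+s^3\sD)\hat Z=\sD\big(Z''(0)+s^2Z(0)\big).
\end{equation}

\emph{Step 1: the case $q(0)=0$.} Then $Z(0)=0$, and \eqref{lap} is invariant under $s\to\omega s$, where $\omega=e^{2i\pi/3}$. So $\hat Z(\omega s)-\hat Z(s)$ solves the homogeneous equation in the sector $H\cap\omega^{-1}H$. This sector contains the ray $\arg s=-\pi/3-\alpha/2$, on which $\Re s^3\le-c|s|^3$. Along this ray, a homogeneous solution $Y$ satisfies
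$$\pa_{|s|}|Y|^2\ge(c|s|^2-C/|s|)\,|Y|^2,$$
so it is unbounded at infinity unless it vanishes. Therefore $\hat Z(\omega s)=\hat Z(s)$, and $\hat Z$ is a single-valued holomorphic function of $s^3\in\CC\setminus\{0\}$. By its bounds at $0$ and $\infty$, it is a polynomial in $s^{-3}$ without constant term. Hence $Z$ is zero or a polynomial of degree $d\ge2$. In the latter case, \eqref{inner} shows that $d$ is an eigenvalue of $\sM$. This is impossible if $J>1/4$, which proves ii). It also reduces i) to showing that $q(0)=0$.

\emph{Step 2: a connection formula.} In case i), let $\sigma>1/2$ be the larger eigenvalue of $\sM$, and put $\bc=0$. In case iii), let $\sigma=\frac12\pm i\mu$. By the Frobenius method, the equation for row vectors
$$s\cK'=\cK(\sM+s^3\sD)$$
has a solution $\cK(s)=s^\sigma k(s^3)$, with $k$ entire and $k(0)=(\sigma,-1)$. Note that $k(0)\sM=\sigma k(0)$. This solution is $O(e^{-c|s|^3})$ for $\pi/4\le|\arg s|\le\pi/3$, by the same differential inequality as above, with the opposite sign. From \eqref{lap} we get
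\begin{equation}\label{green}
(s\cK\hat Z)'=\cK\,\sD\big(Z''(0)+s^2Z(0)\big).
\end{equation}
If $(1+|z|)^{-1}Y\in L^2$, then $\hat Y=o(|s|^{-3/2})$ as $s\to0$ along rays of $H$; this follows from Cauchy--Schwarz and the density of compactly supported functions. Hence
$$s\cK\hat Z\to t:=\Gamma(\sigma+1)\,k(0)\bc\qquad\text{as } s\to0 .$$
We integrate \eqref{green} along the rays $\arg s=\pm\pi/4$, which lie in $H$. In the right-hand side we then rotate these rays to $\arg s=\pm\pi/3$. With $K(r)=r^\sigma k(-r^3)$ and $I_j=\int_0^\infty r^jK\,dr$, we find
$$-t=e^{\pm i\pi(\sigma+1)/3}I_0\sD Z''(0)+e^{\pm i\pi(\sigma+3)/3}I_2\sD Z(0).$$
Eliminating $Z''(0)$ gives
\begin{equation}\label{conn}
t\,\sin\frac{\pi(\sigma+1)}3=\frac{\sqrt3}2\,\kappa\,q(0)\int_0^\infty r^2K_2(r)\,dr .
\end{equation}

\emph{Step 3: the integral in \eqref{conn} is not zero.} We have $rK'=K(\sM-r^3\sD)$. Writing $K_2=-e^{-\kappa r^3/3}h$, we obtain $r^2h''+Jh=(\kappa-1)r^4h'$. Comparing power series gives
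$$h=r^\sigma\,{}_1F_1\Big(\frac\sigma3;\frac{2\sigma+2}3;\frac{(\kappa-1)r^3}3\Big).$$
For $0<a<b$, the function ${}_1F_1(a;b;\zeta)$ is a positive multiple of $\int_0^1e^{\zeta\tau}\tau^{a-1}(1-\tau)^{b-a-1}d\tau$. So $h>0$ in case i). As $t=0$ in this case, \eqref{conn} gives $q(0)=0$, and i) follows.

In case iii), suppose that the integral vanishes. Then so does the one for $\overline K$, and some nontrivial combination $\tilde K$ of the independent solutions $K,\overline K$ has $\int r^2\tilde K=0$. The moments of $\tilde K$ obey $\tilde I_{j+3}\sD=\tilde I_j(\sM+j+1)$, so $\tilde I_{3j+2}=0$ for all $j\ge0$. The function $\int e^{\zeta r^3}r^2\tilde K\,dr$ is holomorphic for $\Re\zeta<c$, and all its derivatives vanish at $0$. Thus $\tilde K=0$, a contradiction.

Finally, the sine in \eqref{conn} does not vanish for non-real $\sigma$. The two conjugate relations \eqref{conn}, for $\sigma=\frac12\pm i\mu$, therefore determine $\bc=q(0)\bc_*$, with $\bc_*$ real and nonzero.
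\end{proof}

\subsection{Uniform estimates}
We use the weight $m=(\ell/\rho)^\gamma$, with $\gamma\in\{0,1\}$.

\begin{lemma}\label{airy}
Let $\lambda\in\Sigma$, $b\in\{1,\kappa\}$, $|a|\le2\delta$ and $e^{ay}G\in L^2$. The problem
$$\lambda u_0\varphi-b\varphi''=\lambda G,\qquad \varphi(0)=0,$$
has a unique solution with $e^{ay}\varphi\in H^2$, and
$$\|me^{ay}\varphi\|+\ell^{3/2}\|me^{ay}\rho^{-1/2}\varphi'\|+\ell^3\|me^{ay}\rho^{-1}\varphi''\|\lesssim\|me^{ay}G/\rho\| .$$
\end{lemma}

\begin{proof}
Multiply the sesquilinear form of the problem by $e^{-i(\arg\lambda)/2}$. On $H^1_0$, its real part controls $|\lambda|\|u_0^{1/2}\varphi\|^2+\|\varphi'\|^2$. By Poincar\'e's inequality on $(0,\ell)$, it also controls
$$|\lambda|\|\rho^{1/2}\varphi\|^2+\|\varphi'\|^2\ge\ell^{-2}\|\varphi\|^2+\|\varphi'\|^2 .$$
The weight $\tilde m=\ell^\gamma(R\ell+u_0)^{-\gamma-1/2}e^{ay}$ satisfies $|\tilde m'/\tilde m|\lesssim(R\ell)^{-1}+1$. Hence the form remains coercive after conjugation by $\tilde m$, if $R$ and $\Lambda_0$ are fixed large enough. The Lax--Milgram lemma gives existence, uniqueness and the first two bounds. The equation gives the third.
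\end{proof}

For a solution of \eqref{res}, we set
$$N_\gamma=\|me^{-2\delta y}\psi/\rho\|+\|me^{-\delta y}q/\rho\|,\qquad S=\|F/\rho\|_- .$$
Since $\|mBZ/\rho\|_-\lesssim N_\gamma$, Lemma \ref{airy} applied to each component of $Z'$ yields
\begin{equation}\label{par}
\|mZ'\|_-+\ell^{3/2}\|m\rho^{-1/2}Z''\|_-+\ell^3\|m\rho^{-1}Z'''\|_-\lesssim N_\gamma+S .
\end{equation}
Outside the wall layer, the viscous term can be absorbed by a change of unknown. For $y\ge\ell$, let $V=\sD Z''/(\lambda u_0)$ and $\tilde Z=Z-V$. Then
\begin{equation}\label{out}
\tilde Z'=\frac B{u_0}\tilde Z+\frac F{u_0}+E,\qquad E=\frac{(B+u_0'I)V}{u_0},
\end{equation}
and \eqref{par} gives, with norms taken over $y\ge\ell$,
\begin{equation}\label{err}
\|m(\rho/\ell)^{3/2}V/\rho\|_-+\|m(\rho/\ell)^{3/2}E\|_-\lesssim N_\gamma+S .
\end{equation}
We also record a fact about the inviscid system $u_0Z'=BZ$ when $J>1/4$. As $B/u_0=\sM/y+O(1)$ and $|y^{\pm\sM}|\lesssim y^{\pm1/2}$, it has a real fundamental matrix with
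\begin{equation}\label{fund}
\Phi(y)=y^{\sM}(I+O(y)),\qquad |\Phi(y)^{\pm1}|\lesssim y^{\pm1/2}\quad\text{on }(0,1].
\end{equation}

\begin{lemma}\label{glue}
For $\Lambda_0$ large enough, the solutions of \eqref{res} satisfy:

\smallskip\noindent
a) $N_0\lesssim S$, if $J<1/4$, the inflow is not critical, and $q(\infty)=0$.

\smallskip\noindent
b) $N_1\lesssim\ell^{-1/2}|q(0)|+S$, if $J>1/4$.
\end{lemma}

\begin{proof}
Let $\gamma=0$ in case a) and $\gamma=1$ in case b). If the claim is false, there is a sequence of solutions with $|\lambda|\to\infty$ and $N_\gamma=1$, for which the right-hand side tends to $0$. We may assume that $\arg\lambda\to3\alpha$. We fix large $R,Y$ and a small $\eps$, and split $N_\gamma$ into four parts.

\emph{The wall layer.} By \eqref{par}, the functions $t\mapsto\ell^{-1/2}Z(\ell t)$ are bounded in $H^3_{loc}([0,\infty))$. A subsequence converges in $C^2_{loc}$ to $Z_*(e^{i\alpha}t)$, where $Z_*$ solves \eqref{inner} and $(1+|z|)^{-1-\gamma}Z_*\in L^2(e^{i\alpha}\RR_+)$. In case b) we also have $Z_*(0)=0$. By Lemma \ref{wall}, $Z_*=0$. So the part of $N_\gamma$ coming from $y\le2R\ell$ tends to $0$.

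\emph{The region at infinity.} By \eqref{par}, we have $\ell^\gamma|\psi|\lesssim e^{\delta y}$ and $\ell^\gamma|q|\lesssim1$ for $y\ge1$. So the part coming from $y\ge Y$ is $O(e^{-\delta Y})$.

\emph{The inviscid region.} The functions $\ell^\gamma Z$ are bounded in $H^1_{loc}(0,\infty)$. A subsequence converges locally uniformly to a solution $Z_\infty$ of $u_0Z'=BZ$ with $y^{-1-\gamma}Z_\infty\in L^2(0,1)$. In case b), \eqref{fund} forces $Z_\infty=0$.

In case a), the bounds $|q|\lesssim e^{-2\delta y}$ and $|\psi|\lesssim e^{\delta y}$ for $y\ge1$ pass to the limit. The relation $u_0\psi_\infty'=u_0'\psi_\infty-q_\infty$ then shows that $\psi_\infty'\in L^2(\RR_+)$, and $\psi_\infty/y\in L^2(0,1)$ gives $\psi_\infty(0)=0$. Eliminating $q_\infty$, we see that $\psi_\infty$ solves \eqref{TG}. So again $Z_\infty=0$. In both cases, the part coming from $\eps/2\le y\le Y$ tends to $0$.

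\emph{The intermediate region.} On $[R\ell,\eps]$, put $\tau=\log y$ and $\zeta=\ell^\gamma y^{-1/2-\gamma}\tilde Z$. The norm of $\zeta$ in $L^2(d\tau)$ is comparable to that of $m\tilde Z/\rho$ in $L^2(dy)$. By \eqref{out} and \eqref{err},
$$\big\|\pa_\tau\zeta-(\sM-\tfrac12-\gamma)\zeta\big\|_{L^2(d\tau)}\lesssim\eps+R^{-3/2}+o(1).$$
In both cases, $\sM-\frac12-\gamma$ has no eigenvalue on the imaginary axis. By the Fourier transform, $\pa_\tau-(\sM-\frac12-\gamma)$ is therefore invertible on $L^2(\RR)$. We apply this to $\chi\zeta$, where $\chi$ is supported in $R\ell\le y\le\eps$, equals $1$ for $2R\ell\le y\le\eps/2$, and has $|\pa_\tau\chi|\lesssim1$. By the previous steps and \eqref{err}, the term $(\pa_\tau\chi)\zeta$ is $O(R^{-3/2})+o(1)$. So the last part of $N_\gamma$ is $O(\eps+R^{-3/2})+o(1)$.

Altogether $1\lesssim\eps+R^{-3/2}+e^{-\delta Y}$, with a constant independent of $\eps,R,Y$. This is absurd.
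\end{proof}

Lemma \ref{glue} also gives existence. Prescribe $q(\infty)=0$ in case a), and $q(0)$ in case b), so that $Z$ is determined by $Z'$. By Lemma \ref{airy}, problem \eqref{res} is equivalent to
$$Z'=\lambda(\lambda u_0-\sD\pa_y^2)^{-1}(BZ+F).$$
The linear part of the map $Z'\mapsto BZ$ is compact for the norm $\|\cdot\|_-$, as it gains one derivative and some exponential decay. By Lemma \ref{glue} and the Fredholm alternative, there is a unique solution, and it is holomorphic in $\lambda$.

\begin{proof}[Proof of Proposition \ref{below}]
By Lemma \ref{glue} and \eqref{par}, $N_0+[Z]_-\lesssim S$. As $q=-\int_y^\infty q'$, it follows that $\|e^{\delta y}(u_0'\psi-q)/\rho\|\lesssim S$. We conclude by applying Lemma \ref{airy} to $\psi'$ with $a=\delta$.
\end{proof}

\subsection{The unstable modes}
We now prove Proposition \ref{above}. Set $A=\ell^{-1/2}|q(0)|$ and $L=\log|\lambda|$. By Lemma \ref{glue}, estimates \eqref{par} and \eqref{err} hold with $\gamma=1$ and right-hand side $A+S$.

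\emph{Step 1: removing the weight.} Let $\bc(y)=\Phi(y)^{-1}\tilde Z(y)$, so that $\bc'=\Phi^{-1}(E+F/u_0)$. By \eqref{err}, \eqref{fund} and Cauchy--Schwarz,
\begin{equation}\label{drift}
|\bc(y)-\bc(R\ell)|\lesssim R^{-1/2}(A+S)+L^{1/2}S\qquad\text{for }\ell\le R\ell\le y\le1 .
\end{equation}
Sobolev's inequality at scale $\ell$ and \eqref{par} give $|\bc(\ell)|\lesssim A+S$. Hence $|\tilde Z|\lesssim y^{1/2}(A+L^{1/2}S)$ on $[\ell,1]$.

As $y\to\infty$, the matrix $B/u_0$ tends to a nilpotent matrix, so its propagator is $O(e^{\delta(y-y')/2})$ for $y\ge y'\ge1$. On $[1,\infty)$, equation \eqref{out} therefore gives $|\tilde Z|\lesssim e^{\delta y}(A+L^{1/2}S)$. Its second row then gives $|\tilde q|\lesssim A+L^{1/2}S$, and $\tilde q(\infty)=q(\infty)$. Collecting these bounds and \eqref{err}, we obtain
\begin{equation}\label{logest}
N_0\lesssim L^{1/2}A+LS,\qquad |q(\infty)|\lesssim A+L^{1/2}S .
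\end{equation}

Let $Z_\lambda$ be the solution with $F=0$ and $q(0)=\lambda^{-1/6}$. We call $\Delta(\lambda)$ its pressure at infinity. The function $\Delta$ is holomorphic in $\Sigma$, and $\Delta(\bar\lambda)=\overline{\Delta(\lambda)}$. For any solution $Z$, we may apply \eqref{logest} to $Z-\lambda^{1/6}q(0)Z_\lambda$. This gives
\begin{equation}\label{disp}
|q(\infty)-\Delta(\lambda)\lambda^{1/6}q(0)|\lesssim L^{1/2}S .
\end{equation}

\emph{Step 2: asymptotics of $\Delta$.} In this step $Z=Z_\lambda$, so that $A=1$ and $S=0$. Let $\mathbf e$ be the real row vector such that $\mathbf e\,\bc$ is the limit at infinity of the second component of $\Phi\bc$. We have $\mathbf e\ne0$. Otherwise the second row of $\Phi$ would be $O(e^{-3\delta y})$ and $\det\Phi$ would tend to $0$, whereas $\det\Phi$ is a nonzero multiple of $u_0$. By \eqref{err}, the norm $\|E\|_-$ over $y\ge1$ is $O(\ell^{1/2})$. Hence
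$$\Delta(\lambda)=\mathbf e\,\bc(1)+O(\ell^{1/2}).$$

Take any sequence with $|\lambda|\to\infty$ and $\arg\lambda\to3\alpha$. Along a subsequence, $\lambda^{1/6}Z_\lambda(\ell t)\to Z_*(e^{i\alpha}t)$ in $C^2_{loc}$, where $Z_*$ solves \eqref{inner} and $Z_*(0)=(0,1)^T$. The matrix $T_\lambda=\lambda^{(\sM-1/2)/3}$ and its inverse are bounded in $\Sigma$. For fixed $R\ge1$,
$$T_\lambda^{-1}\bc(R\ell)\to z^{-\sM}\big(Z_*-\sD Z_*''/z\big)\qquad\text{at }z=Re^{i\alpha}.$$
By \eqref{drift}, this limit equals $\bc_\infty+O(R^{-1/2})$ for some $\bc_\infty\in\CC^2$, and $T_\lambda^{-1}\bc(1)\to\bc_\infty$. Thus $Z_*-z^{\sM}\bc_\infty=\sD Z_*''/z+O(1)$ for $|z|\ge1$. Moreover, \eqref{err} shows that $Z_*''/z^2$ is square integrable there. Lemma \ref{wall} iii) yields $\bc_\infty=\bc_*$.

Since the sequence was arbitrary, $\Delta(\lambda)=\mathbf e\,T_\lambda\bc_*+o(1)$ uniformly as $\lambda\to\infty$ in $\Sigma$. The real matrix $\sM-\frac12$ has eigenvalues $\pm i\mu$, and the vectors $\mathbf e$, $\bc_*$ are real and nonzero. So there are $d>0$ and $\phi\in\RR$ such that
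\begin{equation}\label{sine}
\Delta(\lambda)=d\,\sin\Big(\frac\mu3\log\lambda-\phi\Big)+o(1).
\end{equation}

\emph{Step 3: conclusion.} By Rouch\'e's theorem, the large zeros of $\Delta$ are simple, and form a sequence $\lambda_n$ with $\frac\mu3\log\lambda_n=\phi+n\pi+o(1)$, $n\ge n_0$. They are real by symmetry. The corresponding $e^{\lambda_nx}Z_{\lambda_n}$ are the unstable modes, and i) follows from \eqref{disp}.

By \eqref{sine} and Cauchy's estimates, $|\Delta(\lambda)|\gtrsim\min\big(1,\inf_j|\log\lambda-\log\lambda_j|\big)$ for large $|\lambda|$. If $\Re\lambda=(1-\eta)\lambda_n$ with $\eta$ small, then $|\lambda-\lambda_j|\gtrsim\eta\lambda_j$ for all $j$, and so $|\Delta(\lambda)|\gtrsim\eta$. From \eqref{disp} we get $A\lesssim\eta^{-1}(|q(\infty)|+L^{1/2}S)$. Then ii) follows from \eqref{logest} and from \eqref{par} with $\gamma=0$, after discarding finitely many $\lambda_n$. \qed

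\section{The nonlinear BVP above the threshold}\label{sec2}

This section contains the proof of Theorem \ref{theo1}. We say that a classical solution on $[0,1/N]$ has \emph{size at most $N$} if $\|U\|_{C^2}\le N$, and if $u-U$, $\theta$ and their derivatives of order at most two are bounded by $Ne^{-y/N}$. After restriction, any classical solution has size at most $N$ for all large integers $N$.

\subsection{Comparison of two solutions}
Given $N$, we take $\delta=1/(4N)$, and we let $\lambda_n$ be the sequence of Proposition \ref{above}.

\begin{proposition}\label{key}
Let $J>1/4$. Consider two solutions of size at most $N$, with the same $u_0,\theta_0,\theta_w$ and with outer pressures $P_1,P_2$. Let $g=P_2-P_1$ and $\Lambda_n=\lambda_n-\lambda_n^{9/10}$. Then, for $n\ge n_1$,
\begin{equation}\label{keyineq}
\Big|\int_0^{1/N}e^{-\lambda_nx}g'(x)\,dx\Big|\le C\lambda_n^{-5/8}\|e^{-\Lambda_nx}g'\|_{L^2(0,1/N)}+Ce^{-c\lambda_n^{1/10}} .
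\end{equation}
The constants $n_1$, $C$ and $c>0$ depend only on $N,u_0,\theta_0,\kappa$.
\end{proposition}

\begin{proof}
Write $W=(u,\theta)^T$ and $W_0=(u_0,\theta_0)^T$, and denote by a bar the average of the two solutions. Let $\psi=\int_0^y(u_2-u_1)$ and $q=p_2-p_1$. Then $Z=(\psi,q)^T$ vanishes at $x=0$, satisfies the wall conditions in \eqref{res}, and has $q(x,\infty)=g(x)$. As the nonlinearity is quadratic, we have exactly $\cL Z=\cR$, where
\begin{equation}\label{defR}
\cR=-(\bar u-u_0)\pa_xZ'+\pa_x\psi\,(\pa_y\bar W-W_0')-\psi'\,\pa_x\bar W-\bar v\,Z'' .
\end{equation}
The coefficients satisfy
\begin{gather*}
|\bar u-u_0|\lesssim xu_0,\qquad |\pa_y\bar W-W_0'|\lesssim xe^{-4\delta y},\\
|\pa_x\bar u|\lesssim u_0,\qquad |\pa_x\bar\theta|\lesssim e^{-4\delta y},\qquad |\bar v|\lesssim(1+y)u_0 .
\end{gather*}
Set
$$b=\lambda_n^{1/10},\qquad X=b^{-5},\qquad \Lambda=\Lambda_n=(1-b^{-1})\lambda_n .$$
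We apply Hardy's inequality to $\pa_x\psi/u_0$ and $\psi'/u_0$. In the last term of \eqref{defR}, we use the a priori bound $|Z''|\lesssim e^{-4\delta y}$ for $y\ge b$. This gives, at each $x$,
\begin{equation}\label{Rbound}
\|\cR/u_0\|_-\lesssim x\|\pa_xZ'\|_-+\|Z'\|_-+b\|Z''\|_-+e^{-\delta b}.
\end{equation}
We introduce
$$\tn{V}^2=\int_0^Xe^{-2\Lambda x}\|V\|_-^2\,dx,\qquad \mathcal E=\tn{\pa_xZ'}+\Lambda^{1/2}\tn{Z''},\qquad G=\|e^{-\Lambda x}g'\|_{L^2(0,X)} .$$
Since $Z|_{x=0}=0$, we have $\tn{Z'}\lesssim\Lambda^{-1}\tn{\pa_xZ'}$. So \eqref{Rbound} implies
\begin{equation}\label{Rsmall}
\tn{\cR/u_0}\lesssim b^{-4}\mathcal E+e^{-cb}.
\end{equation}

We now denote by a hat the truncated transform $\int_0^Xe^{-\lambda x}\cdot\,dx$. The function $\hat Z$ solves \eqref{res}, with
$$\lambda F=\hat\cR-e^{-\lambda X}(u_0Z'-BZ)|_{x=X},\qquad \hat q(\infty)=\hat g .$$
For $\Re\lambda\ge\Lambda$, we have $|e^{-\lambda X}|\le e^{-b^5/2}$. Using $\rho\ge\max(u_0,\ell)$, we find
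$$|\lambda|\,\|F/\rho\|_-\lesssim\|\hat\cR/u_0\|_-+|\lambda|^{1/3}e^{-b^5/2}.$$
On the segment $\Re\lambda=\Lambda$, $|\Im\lambda|\le e^b$, we apply Proposition \ref{above} ii) with $\eta=1/b$. It gives
$$\|\widehat{\pa_xZ'}\|_-+\Lambda^{1/2}\|\hat Z''\|_-\lesssim b^2\big(|\widehat{g'}|+\|\hat\cR/u_0\|_-+e^{b-b^5/2}\big).$$
On the rest of the line $\Re\lambda=\Lambda$, we use that $\pa_xZ'$ and $Z''$ are Lipschitz in $x$ for the norm $\|\cdot\|_-$. An integration by parts then bounds the left-hand side by $C\Lambda^{1/2}/|\lambda|$. By Plancherel's theorem,
$$\mathcal E\lesssim b^2G+b^2\tn{\cR/u_0}+e^{-cb}.$$
For large $n$, this and \eqref{Rsmall} give $\mathcal E\lesssim b^2G+e^{-cb}$, and then
$$\tn{\cR/u_0}\lesssim b^{-2}G+e^{-cb}.$$

Finally, we take $\lambda=\lambda_n$. By Cauchy--Schwarz, and because $\lambda_n-\Lambda=b^9$,
$$\|\hat\cR(\lambda_n)/u_0\|_-\lesssim b^{-9/2}\tn{\cR/u_0}.$$
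Proposition \ref{above} i) then yields
$$|\widehat{g'}(\lambda_n)|\lesssim(\log b)^{1/2}\,b^{-13/2}G+e^{-cb}.$$
The interval $[X,1/N]$ contributes $O(e^{-b^5})$ to the integral in \eqref{keyineq}. Since $\lambda_n^{-5/8}=b^{-25/4}$, the proposition follows.
\end{proof}

\subsection{Proof of non-existence}
We begin with part i) of Theorem \ref{theo1}. Let $\mathcal S_N$ be the set of $g\in\mathcal F$ for which the pressure $P_0+g$ admits a solution of size at most $N$. Every solvable function belongs to some $\mathcal S_N$, so it is enough to show that $\mathcal S_N$ is nowhere dense.

Suppose that the closure of $\mathcal S_N$ has an interior point. Then the closure of $\mathcal S_N-\mathcal S_N$ contains a set $\{g\in\mathcal F:\|g\|_{C^k}<\eps\}$. Both sides of \eqref{keyineq} are continuous in $g$, so \eqref{keyineq} holds on this set for all $n\ge n_1$. Fix a nonzero $\chi\in C_c^\infty(1,2)$ with $\chi\ge0$. For large $n$, we may take
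$$g(x)=\lambda_n^{-k-1}\chi(\lambda_nx).$$
The left-hand side of \eqref{keyineq} is then $\lambda_n^{-k-1}\int e^{-s}\chi(s)\,ds$, while the right-hand side is $O(\lambda_n^{-k-1-1/8})$. This is a contradiction.

For part ii), suppose that two values of $\eps$ are solvable. After the normalization of Section \ref{sec1}, the difference of the two pressures is $g=\eps\exp(-c_0x^{-1/10})$, with $\eps,c_0>0$. Take $N$ so large that both solutions have size at most $N$, and that $g'$ is nondecreasing on $[0,1/N]$. Let
$$I(\lambda)=\int_0^{1/N}e^{-\lambda x}g'(x)\,dx .$$
We have $I(\lambda)\ge e^{-\lambda x}g(x)$ for all $x\le 1/N$. The choice $x=\lambda^{-10/11}$ gives
\begin{equation}\label{low}
I(\lambda_n)\ge\exp(-C\lambda_n^{1/11}).
\end{equation}
By H\"older's inequality with $\eta=\lambda_n^{-1/10}$, and by \eqref{low},
$$I(\Lambda_n)\le I(\lambda_n)^{1-\eta}I(0)^\eta\lesssim I(\lambda_n).$$
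Since $g'$ is nonnegative and nondecreasing, $e^{-\Lambda_nx}g'(x)\lesssim\Lambda_nI(\Lambda_n)$ for $x\le1/(2N)$. Therefore
$$\|e^{-\Lambda_nx}g'\|_{L^2(0,1/N)}\lesssim\lambda_n^{1/2}I(\lambda_n)+e^{-c\lambda_n}.$$
Now \eqref{keyineq} reads $I(\lambda_n)\lesssim\lambda_n^{-1/8}I(\lambda_n)+e^{-c\lambda_n^{1/10}}$, which contradicts \eqref{low} for large $n$. The proof of Theorem \ref{theo1} is complete. \qed

\subsection{Compatible data}
It remains to check that compatibility can be achieved for any $J$.

\begin{proposition}\label{compat}
Let $(u_0,\theta_0)$ satisfy \eqref{H}. Assume that it is affine on $[0,y_0]$ for some $y_0>0$, and equal to $(1,0)$ on $[y_1,\infty)$. Let $\theta_w\equiv\theta_0(0)$. Then there is a smooth $P_0$ such that $(u_0,\theta_0,\theta_w,P_0+g)$ is compatible for all $g\in\mathcal F$.
\end{proposition}

\begin{proof}
We look for the stream function and the pressure as a formal series $\sum x^jZ_j(y)$, where $Z_j=(\Psi_j,p_j)^T$ and $Z_0=(\int_0^yu_0,\,-\frac12-\int_y^\infty\theta_0)^T$. The equations are equivalent to
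$$(j+1)(u_0Z_{j+1}'-BZ_{j+1})=\sD Z_j'''-\sum_{i=1}^j(j+1-i)\big(\Psi_i'Z_{j+1-i}'-\Psi_{j+1-i}Z_i''\big).$$
By induction, the right-hand side vanishes on $[0,y_0]$. We take $Z_{j+1}=0$ there, and continue it by solving this regular linear ODE.

On $[y_1,\infty)$, the same induction shows that $\Psi_j'$ and $p_j$ are constants $U_j$ and $P_j$. The first equation then says that the series $\sum U_jx^j$ and $\sum P_jx^j$ satisfy Bernoulli's law. By Borel's lemma, there is a smooth pair $(u^a,\theta^a)$ with Taylor series $\sum x^jZ_j'$, equal to $(u_0,\theta_0)$ for $y\le y_0$ and to some $(U(x),0)$ for $y\ge y_1$. We take $P_0=-U^2/2$. If $P_0$ is replaced by $P_0+g$, then $U$ changes by a flat function. It suffices to add this function to $u^a$, multiplied by a cutoff in $y$ that vanishes near $0$ and equals $1$ near infinity.
\end{proof}

\section{The nonlinear BVP below the threshold}\label{sec3}

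We now prove Theorem \ref{theo2}. To remove the linear growth of $v$ at infinity, we use the classical change of variables
$$\tilde x=\int_0^xU,\qquad \tilde y=Uy,\qquad u=U\tilde u,\qquad \theta=U^3\tilde\theta,\qquad p=P+U^2\tilde p .$$
For small $X$, it preserves classical solutions and the approximate solution $(u^a,\theta^a)$, up to a change of decay rate. As $U(0)=1$, it leaves the inflow unchanged. Let $\beta=U'/U^2$, viewed as a function of $\tilde x$. Dropping the tildes, we obtain
\begin{equation}\label{gort}
\left\{
\begin{aligned}
&u\pa_xu+v\pa_yu+\pa_xp-\pa_y^2u+\beta(u^2-1+2p+y\theta)=0,\\
&u\pa_x\theta+v\pa_y\theta-\kappa\pa_y^2\theta+3\beta u\theta=0,
\end{aligned}
\right.
\end{equation}
where $v=-\int_0^y\pa_xu$, $p=-\int_y^\infty\theta$, and $u\to1$ at infinity. We choose $\delta$ so that all the given solutions or approximate solutions converge at the rate $e^{-4\delta y}$.

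\subsection{The linear estimate}
In this section, $\tn{V}^2=\int_0^X\|V\|_+^2\,dx$. Let $\cX$ be the space of functions $Z=(\int_0^y\psi',-\int_y^\infty q')^T$ such that $Z|_{x=0}=0$, $Z'|_{y=0}=0$ and
$$\|Z\|_\cX:=\tn{\pa_xZ'}+X^{-1/2}\tn{Z''}+\tn{Z'''}<\infty .$$
Source terms will be split as $f=f^\flat+f^\sharp$, with $f^\sharp|_{x=0}=0$, and measured by
$$\|f\|_\cY:=\tn{f^\flat/u_0}+X^{2/3}\tn{\pa_xf^\sharp}.$$

\begin{lemma}\label{lin}
Let $X<1/\Lambda_0$ and $\|f\|_\cY<\infty$. The equation $\cL Z=f$ has a unique solution in $\cX$, and $\|Z\|_\cX\lesssim\|f\|_\cY$ uniformly in $X$.
\end{lemma}

\begin{proof}
We extend $f^\flat$ and $\pa_xf^\sharp$ by zero for $x>X$, and take the Laplace transform. We solve \eqref{res} with $F=\hat f/\lambda$ by Proposition \ref{below}. For $\Re\lambda\ge1/X$, this gives
$$|\lambda|\|\hat Z'\|_++|\lambda|^{1/2}\|\hat Z''\|_++\|\hat Z'''\|_+\lesssim\|\hat f^\flat/u_0\|_++|\lambda|^{-2/3}\|\widehat{\pa_xf^\sharp}\|_+ .$$
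Existence and the estimate follow from the Paley--Wiener theorem, and from Plancherel's theorem on the line $\Re\lambda=1/X$.

If $Z\in\cX$ and $\cL Z=0$, we apply Proposition \ref{below} to the truncated transform of $Z$, as in Section \ref{sec2}. We get $\|\int_0^Xe^{\lambda(X-x)}Z'\,dx\|_+\le C$ for all large real $\lambda$. A continuous function with this property vanishes on $[0,X]$, see \cite[Chapter 4, Lemma 1.1]{Paz}.
\end{proof}

\subsection{Proof of existence and uniqueness}
Let $W_1,W_2$ be two fields $(u,\theta)^T$ with the given boundary and inflow values. Let $Z'=W_2-W_1$, and let $\bar W$ be their average. The difference of the corresponding left-hand sides of \eqref{gort} is $\cL Z-\cG(\bar W)Z$, where
$$\cG(\bar W)Z=\cR-\beta\begin{pmatrix}2\bar u\psi'+yq'\\3\bar uq'+3\bar\theta\psi'\end{pmatrix}-\begin{pmatrix}2\beta q\\0\end{pmatrix}$$
and $\cR$ is given by \eqref{defR}. We put the last term in $f^\sharp$ and the others in $f^\flat$.

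If $W_1,W_2$ are classical solutions, the coefficient bounds that follow \eqref{defR} still hold, and now $|\bar v|\lesssim u_0$. By Hardy's inequality,
$$\|f^\flat/u_0\|_+\lesssim x\|\pa_xZ'\|_++\|Z'\|_++\|Z''\|_+,\qquad \|\pa_xf^\sharp\|_+\lesssim\|\pa_xZ'\|_++\|Z'\|_+ .$$
As $\tn{Z'}\lesssim X\tn{\pa_xZ'}$, we deduce
\begin{equation}\label{small}
\|\cG(\bar W)Z\|_\cY\lesssim X^{1/2}\|Z\|_\cX .
\end{equation}
By Lemma \ref{lin}, $Z=0$ on $[0,X]$ for small $X$. This proves uniqueness.

\medskip
For existence, let $r$ be the remainder left in \eqref{gort} by $W^a=(u^a,\theta^a)^T$. It is smooth, exponentially decaying, and flat at $x=0$. The field $W^a+Z'$ solves \eqref{gort} if and only if
\begin{equation}\label{fix}
\cL Z=\cG(W^a)Z+Q(Z,Z)-r,
\end{equation}
where
$$Q(Z_1,Z_2)=-\psi_1'\,\pa_xZ_2'+\pa_x\psi_1\,Z_2''-\beta\psi_1'\,(\psi_2',3q_2')^T .$$
We work in the space $\cX_3$ of functions with $\pa_x^jZ\in\cX$ for $0\le j\le3$, normed by $\|\pa_x^3Z\|_\cX$. For $Z\in\cX_3$, the right-hand side of \eqref{fix} and its first two $x$-derivatives vanish at $x=0$. We may therefore invert $\cL$ by applying Lemma \ref{lin} to the third derivative and integrating three times.

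Each missing $x$-derivative gains a factor $X$ in $L^2(0,X)$, and the $x$-derivatives of $u^a$ and $v^a$ are $O(u_0)$. So the Leibniz rule and the proof of \eqref{small} give
$$\|\pa_x^3(\cG(W^a)Z)\|_\cY\lesssim X^{1/2}\|Z\|_{\cX_3}.$$
Putting $r$ in $f^\sharp$, we also have $\|\pa_x^3r\|_\cY\lesssim X$.

We put the quadratic term in $f^\flat$. At fixed $x$, the Hardy and Sobolev inequalities give
\begin{align*}
\|\psi_1'V/u_0\|_+&\lesssim\big(\|Z_1'\|_++\|Z_1'''\|_+\big)\|V\|_+,\\
\|\pa_x\psi_1\,Z_2''/u_0\|_+&\lesssim\|\pa_xZ_1'\|_+\big(\|Z_2'\|_++\|Z_2'''\|_+\big).
\end{align*}
When three $x$-derivatives are distributed in $Q$, one of the two factors receives at most one of them. That factor is bounded in $L^\infty(0,X)$ by $CX^{1/2}$ times the corresponding $\cX_3$ norm. Hence
$$\|\pa_x^3Q(Z_1,Z_2)\|_\cY\lesssim X^{1/2}\|Z_1\|_{\cX_3}\|Z_2\|_{\cX_3}.$$
For small $X$, equation \eqref{fix} is thus a fixed point equation for a contraction of the unit ball of $\cX_3$.

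The fixed point satisfies $e^{\delta y}Z'\in H^3(0,X;H^2(\RR_+))$. So $Z'$, $\pa_xZ'$, $\pa_x^2Z'$, $Z''$ and $\pa_xZ''$ are continuous and $O(e^{-\delta y})$. By \eqref{fix}, the same is true of $Z'''$. The solution is classical, and Theorem \ref{theo2} is proved. \qed

\subsection{Final comments}\label{final}
We first justify the remark made after \eqref{TG}. For $J<1/4$, the solutions of the Taylor--Goldstein equation with $\psi(0)=0$ and $\psi'\in L^2(0,1)$ form a line. The inflow is critical if and only if $\psi'(\infty)=0$ on this line. Suppose that it is critical, and add $\eps u_0^2\chi$ to $\theta_0'$, keeping $\theta_0(\infty)=0$, where $\chi\in C_c^\infty(0,\infty)$ is nonnegative and nonzero. Let $\psi_\eps$ be the perturbed solution that equals $\psi$ near the wall. The Wronskian identity gives
$$\psi_\eps'(\infty)\,\psi(\infty)=-\eps\int_0^\infty\chi\,\psi_\eps\psi\,dy,$$
which is nonzero for small $\eps\ne0$. Together with Proposition \ref{compat}, this shows that Theorem \ref{theo2} applies to some data for every $J<1/4$.

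Our results give a precise meaning to the breakdown reported in the mechanical literature. The quantity $\pa_y\theta/(\pa_yu)^2$ becomes large when the wall shear decreases while the heat flux into the wall stays positive. So a cooled layer that approaches separation must first cross the value $1/4$. By Theorem \ref{theo1}, the BVP posed at a station beyond this crossing is ill-posed, although the flow is still attached. This supports the use of downstream conditions advocated in \cite{DDL}.

Some cases are not covered here:
\begin{itemize}
\item The borderline value $J=1/4$, and critical inflows with $J<1/4$. The unstratified profile $\theta_0=0$ is critical, with $\psi=u_0$, so Theorem \ref{theo2} complements Oleinik's theorem and does not contain it.
\item The leading edge, where \eqref{H} does not apply and where the non-uniqueness of \cite{Ste} originates.
\item Non-existence for a generic wall temperature with the outer flow held fixed. Theorem \ref{theo1} varies only the outer pressure.
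\end{itemize}

\end{document}
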